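\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Zbb}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainresult}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{obs}[lem]{Observation}
\newtheorem{prop}[lem]{Proposition}

\title[A short proof of Planken's colouring theorem]{A short proof of Planken's theorem on $(d+2)$-colourable triangulations of the $d$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Planken proved that a combinatorial triangulation of $\Sbb^d$ is $(d+2)$-colourable exactly when some of its chambers can be subdivided so that all $(d-2)$-cells get degree divisible by three. For $d=3$ he gave a second characterisation, by 2-edge-colourings without monochromatic faces.

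We give a short proof of both characterisations. The colouring comes from an induction on the dimension, with no dual complex and no gain graphs. The subdivision comes from one telescoping sum modulo three, which handles vertex-colourings and edge-colourings alike. We also show that for $d\geq 5$ the word `combinatorial' cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

When can the vertices of a triangulation\footnote{As in the published version of~\cite{Planken}, triangulations are combinatorial. Definitions are in Section~\ref{sec:definitions}. Section~\ref{sec:noncombinatorial} shows that the theorem is false without this convention.} of $\Sbb^d$ be properly coloured with few colours? A single chamber already requires $d+1$ of them.

In the plane, Heawood~\cite{Heawood} related 3-colourings to vertex degrees modulo two, and 4-colourings to vertex degrees modulo three. Both relations persist in higher dimensions. By a theorem of Joswig~\cite{Joswig}, $d+1$ colours suffice if and only if all $(d-2)$-cells have even degree. The case of $d+2$ colours was settled by Planken.

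\begin{mainresult}[Planken~\cite{Planken}]
\label{thm:main}
For every triangulation $C$ of $\Sbb^d$ with $d\geq 2$, the following are equivalent.
\begin{enumerate}
    \item The 1-skeleton of $C$ is $(d+2)$-colourable.
    \item In some subdivision of $C$, the degree of every $(d-2)$-cell is divisible by three.
\end{enumerate}
Moreover, for $d=3$ both are equivalent to:
\begin{enumerate}
    \setcounter{enumi}{2}
    \item The edges of the maximal subdivision of $C$ can be coloured red and blue so that no 2-cell is monochromatic.
\end{enumerate}
\end{mainresult}

We give a simpler proof of Theorem~\ref{thm:main}, including its `moreover'-part. It has two ingredients.

The first is an induction on $d$ for (2) $\Rightarrow$ (1). Divisibility of the degrees by three is inherited by the link of each vertex. Hence each link has a $(d+1)$-colouring, and its vertex can take the last colour. If we ask for colourings that are injective on the union of any two adjacent chambers, then these local colourings differ only by permutations of the colours, and they glue together.

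The second is the identity
\begin{equation}
\label{eq:sign}
    \sgn(i,j,k)\equiv j-i \pmod 3 \qquad\text{for every permutation $(i,j,k)$ of $(0,1,2)$,}
\end{equation}
which holds because the even permutations are the cyclic shifts. It turns a sum of signs around a $(d-2)$-cell into a telescoping sum. For (1) $\Rightarrow$ (2) we apply it to the three colours that do not occur on that cell. For (3) $\Rightarrow$ (2) we apply it to the numbers of red edges in the three perfect matchings of a tetrahedron.

\subsection{Related work}
The only earlier proof of Theorem~\ref{thm:main} that we know is Planken's, and we compare with its arXiv version. There, (2) $\Rightarrow$ (1) is proved by transporting colourings of chambers along the dual graph. This takes the dual cell complex, a generating set for the cycles of the dual graph, gain graphs, a general Local-Global Colouring Lemma, and a check that the transport around each $(d-2)$-cell is trivial. The method goes back to Fisk~\cite{Fisk} and Joswig~\cite{Joswig}; see also~\cite{Enami,Izmestiev}. Lemma~\ref{lem:gluing} below replaces all these steps. Like the earlier proof, it uses that spheres are simply connected.

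For (3) $\Rightarrow$ (2), Planken shows by a case analysis that the red edges of each chamber form a path. He orients the chambers by these paths, subdivides, extends the edge-colouring, checks the orientations of the new chambers, and follows the colour patterns around red edges and around blue edges separately. Here a count of red edges and one application of~\eqref{eq:sign} do this work.

Several ideas below are not new. Signs that sum to zero modulo three are Heawood's~\cite{Heawood}. The sign of a $(d+2)$-coloured chamber and the proof of (1) $\Rightarrow$ (3) are taken from~\cite{Planken}. Our strong colourings are the colourings produced by the transport in~\cite{Planken}, and for $d=2$ they occur in~\cite{Fisk,Izmestiev}. Carmesin, Nevinson and Saunders~\cite{CNS} view colourings of even triangulations of $\Sbb^3$ as simultaneous extensions of colourings of links. Our gluing step is the standard argument that a cocycle on a simply connected complex is trivial.

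\subsection{Organization of the paper}
Section~\ref{sec:definitions} fixes the terminology, and Section~\ref{sec:lemmas} contains the two lemmas. Theorem~\ref{thm:main} is deduced in Sections~\ref{sec:equivalence} and~\ref{sec:moreover}. Section~\ref{sec:noncombinatorial}, which is not needed for the proof, treats non-combinatorial triangulations. Section~\ref{sec:outlook} has two closing remarks.

\section{Definitions and Terminology}
\label{sec:definitions}

\subsection{Topology}
We identify the cells of a simplicial complex with their vertex sets, and count $\emptyset$ as a cell of dimension $-1$. The \emph{link} of a cell $f$ consists of the cells $e$ disjoint from $f$ for which $e\cup f$ is a cell. A \emph{(combinatorial) triangulation of $\Sbb^d$} is a finite simplicial complex homeomorphic to $\Sbb^d$ in which the link of each $k$-cell is homeomorphic to $\Sbb^{d-k-1}$, as in~\cite{Joswig}. This includes all PL spheres, and links in such a triangulation are again such triangulations.

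The $d$-cells are called \emph{chambers}.\footnote{In~\cite{Planken} the chambers are the components of the complement of a $(d-1)$-complex. This admits one more example: two simplices glued along their entire boundaries. It has $d+1$ vertices, so it satisfies~(1). Subdividing one chamber gives~(2), and our proof of (1) $\Rightarrow$ (3) applies unchanged.} Two chambers are \emph{adjacent} if they meet in a $(d-1)$-cell. The link of a $(d-2)$-cell $f$ is a cycle, whose length is the \emph{degree} of $f$. The degree counts the $(d-1)$-cells containing $f$, and also the chambers containing $f$.

We use three textbook properties of a triangulation of $\Sbb^d$; see for instance~\cite{Spanier}.
\begin{enumerate}
    \item[(T1)] \emph{Strong connectedness.} Any two chambers are joined by a sequence of chambers in which consecutive ones are adjacent.
    \item[(T2)] \emph{Orientability.} The vertex orderings of the chambers can be given \emph{orientations} $\pm1$ such that exchanging two vertices reverses the orientation, and orderings $(v_1,\dots,v_d,x)$ and $(v_1,\dots,v_d,y)$ of adjacent chambers have opposite orientations.
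    \item[(T3)] \emph{Simple connectedness.} If $d\geq2$, any two walks in the 1-skeleton with the same start and the same end are related by finitely many replacements $uvu\leftrightarrow u$, for edges $uv$, and $uvw\leftrightarrow uw$, for 2-cells $uvw$.
\end{enumerate}

\subsection{Subdivisions}
To \emph{subdivide} a chamber $t$ is to add a vertex $v_t$ and to replace $t$ by the chambers $(t\setminus\{x\})\cup\{v_t\}$ with $x\in t$. A \emph{subdivision} of $C$ arises by subdividing each member of some set of chambers of $C$. It is \emph{maximal} if this set contains all chambers. A subdivision is again a triangulation of $\Sbb^d$: the links of the remaining old cells keep their homeomorphism type, and the links of the new cells are boundaries of simplices. For $d\geq2$ it contains the 1-skeleton of $C$.

\section{The Gluing Lemma and the Telescoping Lemma}
\label{sec:lemmas}

A \emph{strong colouring} of a triangulation of $\Sbb^d$ is a map from its vertices to $\{1,\dots,d+2\}$ that is injective on the union of any two adjacent chambers. In particular, it is injective on each chamber, and so it is a proper colouring of the 1-skeleton.

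\begin{lem}[Gluing Lemma]
\label{lem:gluing}
Let $d\geq1$. If all $(d-2)$-cells of a triangulation $C$ of $\Sbb^d$ have degree divisible by three, then $C$ has a strong colouring.
\end{lem}

\begin{proof}
We use induction on $d$. For $d=1$, the complex $C$ is the link of $\emptyset$. So it is a cycle of length divisible by three, and we colour it $1,2,3,1,2,3,\dots$

Let $d\geq2$. The link $L$ of a vertex $v$ satisfies the hypothesis for $d-1$, since the link of a cell $f$ in $L$ is the link of $f\cup\{v\}$ in $C$. Take a strong colouring of $L$ and give $v$ the colour $d+2$. The resulting colouring $c_v$ of $v$ and its neighbours is injective on each chamber containing $v$, and on the union of any two adjacent such chambers.

Let $uv$ be an edge and let $t$ be a chamber containing it. Each of $c_u$ and $c_v$ omits just one colour on $t$. Hence exactly one permutation $g_{uv}$ of the colours satisfies
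\begin{equation}
\label{eq:transition}
    c_u=g_{uv}\circ c_v
\end{equation}
on $t$. Then \eqref{eq:transition} also holds on every adjacent chamber $s$ containing $uv$, because both sides give the vertex in $s\setminus t$ the colour that they omit on $t$. By (T1) for the link of $uv$, it holds on all chambers containing $uv$. So $g_{uv}$ does not depend on $t$, and its uniqueness gives $g_{uv}g_{vu}=\mathrm{id}$ for each edge $uv$ and $g_{uv}g_{vw}=g_{uw}$ for each 2-cell $uvw$.

Fix a vertex $v_0$. By (T3), the product $h_v:=g_{v_0v_1}g_{v_1v_2}\cdots g_{v_{k-1}v_k}$ is the same for all walks $v_0v_1\dots v_k$ ending in $v$. Define $c(u):=h_u(c_u(u))$. For every edge $uv$ we have $h_v=h_ug_{uv}$, so
\[
    c(u)=h_u\bigl(g_{uv}(c_v(u))\bigr)=h_v(c_v(u)).
\]
Thus $c=h_v\circ c_v$ on $v$ and all its neighbours. Any two adjacent chambers have a common vertex $v$, so $c$ is injective on their union.
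\end{proof}

We turn to the construction of subdivisions. From now on, signs $\pm1$ are read in $\Zbb_3$. A \emph{Heawood signing} gives each chamber $t$ a sign $\varepsilon(t)$ such that $\sum_{t\supseteq f}\varepsilon(t)=0$ for every $(d-2)$-cell $f$.

\begin{obs}
\label{obs:signing}
Let $d\geq2$. A triangulation of $\Sbb^d$ with a Heawood signing satisfies \textup{(2)}.
\end{obs}

\begin{proof}
Subdivide the chambers of sign $-1$. Each new $(d-2)$-cell lies in three chambers. An old $(d-2)$-cell $f$ lies in two pieces of each subdivided chamber that contained it. As $2=-1$ in $\Zbb_3$, its new degree is congruent to $\sum_{t\supseteq f}\varepsilon(t)=0$.
\end{proof}

\begin{lem}[Telescoping Lemma]
\label{lem:telescoping}
Let $C$ be a triangulation of $\Sbb^d$ with $d\geq2$. Let $\omega$ assign a sign to each vertex ordering of each chamber, such that exchanging two vertices changes the sign. Suppose that for each ordered $(d-2)$-cell $f$ there is a map $\lambda$ from the vertices of its link to $\Zbb_3$ with
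\[
    \omega(f,x,y)=\lambda(y)-\lambda(x)\qquad\text{for all edges $xy$ of the link.}
\]
Then $C$ has a Heawood signing, and hence satisfies \textup{(2)}.
\end{lem}

\begin{proof}
Let $\varepsilon(t)$ be the common value of $\omega$ on the positively oriented orderings of $t$. Let $x_0x_1\dots x_k$, with $x_k=x_0$, be the link of an ordered $(d-2)$-cell $f$. By (T2), both $(f,x_{i-1},x_i)$ and $(f,x_i,x_{i+1})$ are oriented oppositely to $(f,x_i,x_{i-1})$. So all the orderings $(f,x_{i-1},x_i)$ have the same orientation, and
\[
    \sum_{t\supseteq f}\varepsilon(t)=\pm\sum_{i=1}^k\omega(f,x_{i-1},x_i)=\pm\sum_{i=1}^k\bigl(\lambda(x_i)-\lambda(x_{i-1})\bigr)=0.\qedhere
\]
\end{proof}

\section{Proof of (1) \texorpdfstring{$\Leftrightarrow$}{<=>} (2) of Theorem~\ref{thm:main}}
\label{sec:equivalence}

\begin{proof}[Proof of \textup{(2)} $\Rightarrow$ \textup{(1)}]
Apply Lemma~\ref{lem:gluing} to the subdivision, and restrict the colouring to the vertices of $C$.
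\end{proof}

\begin{proof}[Proof of \textup{(1)} $\Rightarrow$ \textup{(2)}]
Let $c$ be a proper colouring with the colours $1,\dots,d+2$. For an ordered chamber $(v_0,\dots,v_d)$ on which the colour $z$ is missing, put
\[
    \omega(v_0,\dots,v_d):=\sgn\bigl(c(v_0),\dots,c(v_d),z\bigr).
\]
Exchanging two vertices changes this sign. Given an ordered $(d-2)$-cell $f$, name the three colours missing on it $a_0,a_1,a_2$ so that the permutation $(c(f),a_0,a_1,a_2)$ is even. On the link of $f$, let $\lambda(x):=i$ if $c(x)=a_i$. If $xy$ is an edge of the link with $c(x)=a_i$ and $c(y)=a_j$, and $k$ is the third index, then \eqref{eq:sign} gives
\[
    \omega(f,x,y)=\sgn(i,j,k)=j-i=\lambda(y)-\lambda(x).
\]
Now Lemma~\ref{lem:telescoping} yields (2).
\end{proof}

\section{Proof of the `moreover'-part of Theorem~\ref{thm:main}}
\label{sec:moreover}

In this section $d=3$.

\begin{proof}[Proof of \textup{(1)} $\Rightarrow$ \textup{(3)}]
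Colour the vertices of $C$ properly with $\Zbb_5$, and give each new vertex $v_t$ the colour missing on $t$. Make an edge red if the colours of its ends differ by $\pm1$, and blue if they differ by $\pm2$. Each of these two relations defines a 5-cycle on $\Zbb_5$, and a 5-cycle has no triangle. So no 2-cell is monochromatic.
\end{proof}

\begin{proof}[Proof of \textup{(3)} $\Rightarrow$ \textup{(2)}]
We first show that for each chamber $t$ of $C$,
\begin{equation}
\label{eq:matchings}
    \text{the three perfect matchings of $t$ have $0$, $1$ and $2$ red edges, in some order.}
\end{equation}
The set $t\cup\{v_t\}$ spans a $K_5$ whose triangles are all 2-cells, so none of them is monochromatic. No vertex of this $K_5$ meets three edges of one colour, since their other ends would span a triangle of the other colour. So each vertex meets exactly two red edges. Hence the $K_5$ has five red edges, and $5-2=3$ of them lie in $t$. If \eqref{eq:matchings} fails, each matching therefore has exactly one red edge. Then the red edges of $t$ meet pairwise, so they form a triangle or a star. The complement of a star is a blue triangle, so both are impossible. This proves~\eqref{eq:matchings}.

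Let $r(e):=1$ for red edges $e$ and $r(e):=0$ for blue ones. By \eqref{eq:matchings} we may define, for each ordered chamber $(u,v,x,y)$ of $C$,
\[
    \omega(u,v,x,y):=\sgn\bigl(r(ux)+r(vy),\ r(uy)+r(vx),\ r(uv)+r(xy)\bigr).
\]
Exchanging two vertices fixes one matching and exchanges the other two, so it changes the sign. On the link of the ordered edge $(u,v)$, let $\lambda(x):=r(ux)-r(vx)$. Then \eqref{eq:sign} gives
\[
    \omega(u,v,x,y)=r(uy)+r(vx)-r(ux)-r(vy)=\lambda(y)-\lambda(x).
\]
Now Lemma~\ref{lem:telescoping} yields (2).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Non-combinatorial triangulations}
\label{sec:noncombinatorial}

The published version of~\cite{Planken} assumes that triangulations are combinatorial. The arXiv version does so implicitly, through its use of the dual cell complex. For $d\leq4$ this is no restriction, as every simplicial complex homeomorphic to $\Sbb^d$ is then combinatorial; see~\cite{Manolescu}. In all other dimensions the assumption is needed.

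\begin{prop}
For every $d\geq5$, some simplicial complex homeomorphic to $\Sbb^d$ satisfies \textup{(2)} but not \textup{(1)}.
\end{prop}

We use the following known facts. The Poincar\'e homology sphere $P$ is a closed orientable 3-manifold whose fundamental group $\Gamma$ has a homomorphism $\rho$ onto the alternating group $A_5$. The double suspension of $P$ is homeomorphic to $\Sbb^5$~\cite{Cannon,Edwards}. A tetrahedron can be triangulated with four interior vertices, without changing its boundary, so that the 1-skeleton is $K_8$: take a Schlegel diagram of the cyclic 4-polytope with eight vertices~\cite{Ziegler}. Equivariant colourings of covers and the repair of colourings by stellar subdivisions are also known techniques; see for example~\cite{Enami} and~\cite{IKN}.

\begin{proof}
A \emph{twisted colouring} of a triangulation of $P$ is a map $c$ from the vertices of its universal cover to $\{1,\dots,5\}$ with $c(\gamma v)=\rho(\gamma)(c(v))$ for all $v$ and all $\gamma\in\Gamma$. It can be prescribed freely on one lift of each vertex. An edge is \emph{bad} if one, and hence each, of its lifts has ends of equal colour.

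\emph{Step 1: a graph that is not 5-colourable and has no bad edge.}
Take any triangulation of $P$. As $\rho$ is nontrivial, some cycle $v_0\dots v_nv_0$ in the 1-skeleton lifts to a path $\tilde v_0\dots\tilde v_n(\gamma\tilde v_0)$ with $\rho(\gamma)\neq\mathrm{id}$. Give $\tilde v_0,\dots,\tilde v_n$ one colour $a$ that is moved by $\rho(\gamma)$. For $i=1,\dots,n$ in turn, insert the above triangulation with 1-skeleton $K_8$ into a chamber containing $v_{i-1}v_i$, and let $Q_i$ be the set of new vertices. In the lift of this chamber at $\tilde v_{i-1}\tilde v_i$, give the new vertices the four colours other than $a$. Extend these choices to a twisted colouring.

Let $F$ be the graph formed by the edge $v_nv_0$ and, for each $i$, all edges within $Q_i\cup\{v_{i-1},v_i\}$ except $v_{i-1}v_i$. No edge of $F$ is bad. In a proper 5-colouring of $F$, the clique $Q_i$ would force $v_{i-1}$ and $v_i$ to have equal colours for each $i$, although $v_nv_0$ is an edge. So $F$ is not 5-colourable.

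\emph{Step 2: removing the bad edges.}
To \emph{bisect} an edge $uv$ is to add its midpoint and to cut each chamber containing $uv$ in two. This destroys no other edge. The midpoint becomes adjacent to $u$, $v$ and the vertices of the link of $uv$.

Bisect a bad edge $uv$, and colour its midpoint $w$ so that $wu$ and $wv$ are not bad. Every new bad edge $wx$ has as its link a 4-cycle through $u$ and $v$, and this stays true when other such edges are bisected. Bisect these edges one at a time. A lift of the midpoint of $wx$ has six neighbours. Among them, the lifts of $u$ and $v$ have equal colours, and so do the lifts of $w$ and $x$. Hence one of the five colours is free for the midpoint, and no further bad edge arises. Altogether the number of bad edges has dropped by one. By repeating this, we obtain a triangulation $H\supseteq F$ of $P$ with no bad edge.

\emph{Step 3: a Heawood signing.}
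The universal cover of $H$ is now properly 5-coloured. Define $\omega$ on it as in Section~\ref{sec:equivalence}. Since every $\rho(\gamma)$ is even, $\omega$ descends to $H$. The links of edges lift isomorphically, so the maps $\lambda$ exist in $H$ as well. The proof of Lemma~\ref{lem:telescoping} uses only (T2) and that these links are cycles. Thus $H$ has a Heawood signing.

\emph{Step 4: suspending.}
A Heawood signing $\varepsilon$ passes to the suspension with apices $p$ and $q$: give $t\cup\{p\}$ the sign $\varepsilon(t)$ and $t\cup\{q\}$ the sign $-\varepsilon(t)$. Indeed, around a cell of codimension two that contains an apex, the sum is an old sum up to sign. Around any other such cell, the terms cancel in pairs. Each suspension raises the chromatic number by one.

So the $(d-3)$-fold suspension of $H$ is homeomorphic to $\Sbb^d$, has a Heawood signing, and needs at least $6+(d-3)=d+3$ colours. The links of its $(d-2)$-cells are still cycles, so the count in Observation~\ref{obs:signing} applies and gives~(2).
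\end{proof}

\section{Outlook}
\label{sec:outlook}

The proof of Theorem~\ref{thm:main} uses only that $C$ satisfies (T2) and (T3) and that the links of its nonempty cells are spheres. It therefore applies unchanged to closed simply connected combinatorial manifolds.

Planken~\cite{Planken} asks for a characterisation of the $(d+k)$-colourable triangulations of $\Sbb^d$ when $k,d\geq3$. Our argument does not reach this case: once a chamber omits two colours, equation~\eqref{eq:transition} on that chamber no longer determines $g_{uv}$.

\end{document}
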